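\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{{\bf i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
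\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Irreducible dHYM connections at every radius]{Irreducible deformed Hermitian--Yang--Mills connections at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every compact K\"ahler manifold of dimension $n\geq3$, and for every K\"ahler form, we construct an infinite dimensional family of irreducible deformed Hermitian--Yang--Mills (dHYM) connections on the trivial bundle of any rank $r\geq(n+2)(2n+1)$. No symmetry, projectivity or restriction on the radius is needed.

We also obtain irreducible solutions at every radius in every rank $r\geq2$, on projective threefolds with K\"ahler class in the real N\'eron--Severi space. For invariant metrics on the manifold of full flags in $\bbC^3$ we find invariant solutions of every rank.
\end{abstract}

\maketitle
\tableofcontents

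\section{Introduction}

\subsection{The higher rank equation}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n$. A unitary connection on a Hermitian vector bundle over $X$ is \emph{deformed Hermitian--Yang--Mills} (dHYM) if its curvature $F$ has type $(1,1)$ and
\begin{equation}\label{eq:dHYM}
\Im\bigl(e^{-\ii\theta}(\omega\otimes\id+F)^n\bigr)=0
\end{equation}
for some $\theta\in\bbR$. Here $\Re M$ and $\ii\Im M$ are the Hermitian and skew-Hermitian parts of $M$. The connection is \emph{irreducible} if it preserves no proper non-zero subbundle. The equation comes from mirror symmetry in rank one \cite{LYZ,MMMS}, and was proposed in higher rank by Collins--Yau \cite[\S8.1]{CY}. When $\omega$ is replaced by $t\omega$, one speaks of large radius for $t\gg1$ and of small radius for $t\ll1$.

At large radius, Dervan--McCarthy--Sektnan \cite{DMS} solve \eqref{eq:dHYM} on slope stable bundles, and on suitable semistable ones. At small radius, Takahashi \cite{Tak} deforms positive solutions of the $J$-equation on simple bundles to dHYM connections, and gives examples on surfaces; see also \cite{Del}. Between the two limits there are Correa's reducible solutions \cite{Cor}, the examples of Keller--Scarpa on $\cp^2$ \cite{KS}, and the existence theorems of Collins--Zhang \cite{CZ} and Li--Sun \cite{LS} for equivariant bundles on products of a curve with $\cp^1$.

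The starting point of this paper is the main theorem of Charbonneau--Oliveira--Sena-Dias \cite{COSD}, which concerns the manifold $\bbF_2$ of full flags in $\bbC^3$. We state it for invariant K\"ahler forms, which are the ones treated in its proof.

\begin{theorem}[Charbonneau--Oliveira--Sena-Dias]\label{thm:COSD}
A certain rank two complex vector bundle on $\bbF_2$ carries an irreducible dHYM connection for $t\omega$ whenever $\omega$ is an $\SU(3)$-invariant K\"ahler form and $0<t<\tau(\omega)$, where $\tau(\omega)>0$.
\end{theorem}

Our main result keeps the feature that one bundle serves all K\"ahler classes. At the price of a larger rank, it removes the restrictions on the manifold, the K\"ahler form and the radius.

\begin{theorem}[Every K\"ahler form and every radius; see Theorem \ref{thm:trivial}]\label{thm:A}
Let $n\geq3$ and $r\geq(n+2)(2n+1)$. For every K\"ahler form $\omega$ on $X$ there is $A\in\Omega^1(X,\mathfrak{su}(r))$ such that, for all $t>0$, the connection $d+\sqrt t\,A$ on $X\times\bbC^r$ is irreducible and dHYM with respect to $t\omega$. It induces a holomorphic bundle isomorphic to $\mO_X^{\oplus r}$.

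Moreover, for each $\omega$ the irreducible dHYM connections on this bundle contain an infinite dimensional family of distinct gauge equivalence classes, and their Yang--Mills energy is unbounded.
\end{theorem}

The hypothesis $n\geq3$ is necessary (Remark \ref{rem:surfaces}). The form $A$ is given by an explicit formula in terms of an isometric immersion of $X$ into Euclidean space. The K\"ahler condition forces the curvature to satisfy $F^3=-\tan^2(\pi/n)\,\omega^2\wedge F$, and this identity implies \eqref{eq:dHYM}. Thus the Nash embedding theorem supplies all the analysis.

\subsection{Solutions of low rank}

Collins--Zhang \cite{CZ} advocate adding to \eqref{eq:dHYM} the condition $\Re(e^{-\ii\theta}(\omega\otimes\id+F)^n)>0$, which is not part of the definition in \cite{COSD}. We call solutions satisfying it \emph{calibrated}. Those of Theorem \ref{thm:A} are not (Remark \ref{rem:calibration}). If the bundle may depend on $\omega$, though not on $t$, we obtain calibrated solutions, and on threefolds we obtain them in every rank.

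\begin{theorem}[Calibrated solutions; see Proposition \ref{prop:twist} and Lemma \ref{lem:stable}]\label{thm:B}
Let $X$ be a projective threefold, $\omega$ any K\"ahler form with $[\omega]\in\NS(X)\otimes\bbR$, and $r\geq2$. There are infinitely many slope stable bundles of rank $r$, each of which carries an irreducible calibrated dHYM connection with respect to $t\omega$ for all $t>0$.
\end{theorem}

The condition on $[\omega]$ is automatic when $h^{2,0}(X)=0$, so this covers every K\"ahler form on $\bbF_2$. The proof twists a stable bundle by a very positive line bundle, an idea used on surfaces by Pingali \cite[Theorem 4.1]{Pin} and Takahashi \cite[Theorem 1.4]{Tak}. We then perturb the Hermitian--Yang--Mills connection, as in \cite{DMS,Del}. What we add is that the perturbation is uniform over all $t>0$.

Finally, we extend Theorem \ref{thm:COSD} itself to every rank, with an explicit range of radii. Let $T\to\bbF_2$ be the tangent bundle along the fibres of $\bbF_2\to\mathrm{Gr}(2,3)$, and set
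\[
V_{r,k}:=T^k\oplus T^{k+1}\oplus\cdots\oplus T^{k+r-1}
\]
as a complex vector bundle. An invariant K\"ahler form is determined by the areas $2\pi x_1$ and $2\pi x_3$ of the fibres of $\bbF_2\to\mathrm{Gr}(2,3)$ and $\bbF_2\to\cp^2$. Put $x_2:=x_1+x_3$.

\begin{theorem}[Invariant solutions of every rank; see Theorem \ref{thm:flag}]\label{thm:C}
Let $r\geq2$ and $k\geq1$, and let $\omega$ be an invariant K\"ahler form on $\bbF_2$. Then $V_{r,k}$ carries an irreducible invariant dHYM connection with respect to $t\omega$ for $0<t\leq5k/x_1$. If $x_1^2\leq2x_2x_3$, it does so for all $t>0$.
\end{theorem}

The last inequality holds when $x_1\leq x_3$, which can always be arranged by applying the duality automorphism of $\bbF_2$. We also determine the exact range of radii for the invariant solutions of Theorem \ref{thm:COSD}. We do not know whether, on a general $X$, one bundle of rank two can serve all K\"ahler forms.

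\subsection{Organisation}
Section \ref{sec:trivial} establishes the cubic identity and proves Theorem \ref{thm:A}. Section \ref{sec:stable} treats twists of stable bundles and proves Theorem \ref{thm:B}. Section \ref{sec:flag} reduces the equation on $V_{r,k}$ to an algebraic system and proves Theorem \ref{thm:C}. The three sections are independent.

\section{dHYM connections on the trivial bundle}\label{sec:trivial}

We omit wedge signs in products of matrices of forms. For such a matrix $M$, we write $M^*$ for the transpose of its entrywise complex conjugate.

\subsection{A cubic identity for the curvature}

Let $f_1,\dots,f_N$, with $N\geq1$, be smooth real functions on $X$ such that
\begin{equation}\label{eq:Gamma}
\Gamma:=\sum_{j=1}^N\del f_j\wedge\delbar f_j\quad\text{is closed.}
\end{equation}
Choose smooth curves $\gamma_j\colon\bbR\to\bbC$ with $|\gamma_j'|=1$, and let $v\colon X\to\bbC^N$ be the column vector with entries $v_j=\gamma_j(f_j)$. Set
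\[
p:=\del v,\qquad q:=\delbar v,\qquad b:=\del\delbar v.
\]

\begin{lemma}\label{lem:Gram}
These forms satisfy
\begin{gather}
p^*p=-\Gamma,\qquad q^*q=\Gamma,\qquad p^*q=q^*p=0,\label{eq:Gram1}\\
p^*b=q^*b=b^*p=b^*q=0,\qquad b^*b=0.\label{eq:Gram2}
\end{gather}
\end{lemma}
\begin{proof}
We have $p_j=\gamma_j'(f_j)\del f_j$ and $q_j=\gamma_j'(f_j)\delbar f_j$, which gives \eqref{eq:Gram1}. Since $dq=b$, $dp=-b$ and $d\Gamma=0$, differentiating the first two equations in \eqref{eq:Gram1} gives
\[
-b^*p+p^*b=0,\qquad b^*q-q^*b=0.
\]
In each equation one term has type $(2,1)$ and the other has type $(1,2)$, so all four terms vanish. Finally, $b^*b=d(q^*b)=0$.
\end{proof}

On the trivial bundle with fibre $\bbC\oplus\bbC^N\oplus\bbC$ consider the connection $d+A_v$, where
\begin{equation}\label{eq:A}
A_v:=\begin{pmatrix}0&p^*&0\\-p&0&q\\0&-q^*&0\end{pmatrix}\in\Omega^1(X,\mathfrak{su}(N+2)).
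\end{equation}

\begin{proposition}\label{prop:cubic}
The curvature $F$ of $d+A_v$ has type $(1,1)$ and satisfies $F^3=\Gamma^2F$.
\end{proposition}
\begin{proof}
By \eqref{eq:Gram1}, we have $F=dA_v+A_vA_v=B+Q$ with
\begin{equation}\label{eq:F}
B=\begin{pmatrix}\Gamma&-b^*&0\\b&0&b\\0&-b^*&-\Gamma\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&0\\0&-pp^*-qq^*&0\\0&0&0\end{pmatrix}.
\end{equation}
All entries have type $(1,1)$, and $BQ=QB=0$ by \eqref{eq:Gram2}. So it suffices to prove the identity for $B$ and $Q$ separately.

By \eqref{eq:Gram1}, $(pp^*)^2=-\Gamma pp^*$ and $(qq^*)^2=\Gamma qq^*$, while the two products of $pp^*$ with $qq^*$ vanish. Hence $Q^3=\Gamma^2Q$. Using $b^*b=0$, we find
\[
B^2=\begin{pmatrix}\Gamma^2&-\Gamma b^*&0\\\Gamma b&-2bb^*&-\Gamma b\\0&\Gamma b^*&\Gamma^2\end{pmatrix}.
\]
Call these block rows $\rho_1,\rho_2,\rho_3$. Then $b^*\rho_2=0$, so the block rows of $B\cdot B^2$ are $\Gamma\rho_1$, $b(\rho_1+\rho_3)$ and $-\Gamma\rho_3$. These are the block rows of $\Gamma^2B$.
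\end{proof}

\begin{proposition}\label{prop:solves}
If $n\geq3$ and $\ii\Gamma=\tan(\pi/n)\,\omega$, then $d+A_v$ is dHYM with $\theta=0$.
\end{proposition}
\begin{proof}
Put $c=\tan(\pi/n)$. Proposition \ref{prop:cubic} gives $F^{2j+1}=(-c^2)^j\omega^{2j}F$. Even powers of $F$ are Hermitian and odd powers are skew-Hermitian. The skew-Hermitian part of $(\omega\otimes\id+F)^n$ is therefore
\[
\sum_{2j+1\leq n}\binom n{2j+1}(-c^2)^j\,\omega^{n-1}F=\frac{\Im\bigl((1+\ii c)^n\bigr)}{c}\,\omega^{n-1}F.
\]
This vanishes because $1+\ii c$ has argument $\pi/n$.
\end{proof}

\subsection{The holomorphic structure and irreducibility}

The form $v^*dv=\sum_j(\bar\gamma_j\gamma_j')(f_j)\,df_j$ is exact, and twice its real part is $d|v|^2$. So we can choose $w\colon X\to\bbC$ with
\[
dw=v^*dv,\qquad 2\Re w=|v|^2.
\]

\begin{lemma}\label{lem:irreducible}
The holomorphic bundle defined by $d+A_v$ is trivial. If the functions $1,v_1,\dots,v_N,w$ are linearly independent over $\bbC$, then $d+A_v$ is irreducible.
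\end{lemma}
\begin{proof}
Let
\[
G=\begin{pmatrix}1&v^*&w\\0&\id&v\\0&0&1\end{pmatrix},\qquad\text{so that}\qquad
\delbar G=\begin{pmatrix}0&p^*&v^*q\\0&0&q\\0&0&0\end{pmatrix}=GA_v^{0,1}.
\]
Then $\delbar+A_v^{0,1}=G^{-1}\circ\delbar\circ G$, which proves the first claim.

Let $\Pi$ be the orthogonal projection onto a parallel subbundle. The matrix $M=G\Pi G^{-1}$ is holomorphic, hence constant, and $MGG^*=G\Pi G^*=GG^*M^*$. Since $2\Re w=|v|^2$,
\[
GG^*=yy^*+\begin{pmatrix}0&0&-1\\0&\id&0\\-1&0&0\end{pmatrix},\qquad\text{where}\quad y:=\begin{pmatrix}1+w\\v\\1\end{pmatrix}.
\]
Take distinct $y_1,y_2\in y(X)$ and let $D=y_1y_1^*-y_2y_2^*$. Then $MD=DM^*$, so $M$ preserves the image of $D$. The vectors $y_1,y_2$ are independent because both have last entry $1$, so this image is the plane they span.

By hypothesis $y(X)$ spans $\bbC^{N+2}$, and $N+2\geq3$. So each $y_1\in y(X)$ spans the intersection of two such planes, and is an eigenvector of $M$. Its eigenvalue is $0$ or $1$, and is constant on $X$ by connectedness. Thus $M$, and with it $\Pi$, is $0$ or $\id$.
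\end{proof}

\begin{lemma}\label{lem:circles}
Suppose that no $f_j$ is constant. There are $k_1,\dots,k_N>0$, with $k_1$ as large as we wish, such that $1,v_1,\dots,v_N,w$ are linearly independent for the circles $\gamma_j(s)=e^{\ii k_js}/k_j$.
\end{lemma}
\begin{proof}
For these curves, $w$ differs from $\ii\sum_jf_j/k_j$ by a constant. So $w$ lies in the complex span $U$ of $1,f_1,\dots,f_N$. As $f_j(X)$ is a non-trivial interval, the functions $e^{\ii kf_j}$, $k>0$, are linearly independent. Hence only finitely many of them lie in any given finite dimensional space. We may thus choose the $k_j$ in turn, avoiding finitely many values each time, so that $v_1,\dots,v_N$ are independent modulo $U$. Avoiding at most one more value of $k_N$ makes $w$ non-constant, and the lemma follows.
\end{proof}

\subsection{Solving the equation}

We use the Nash embedding theorem \cite{Nash} with the dimension bound of G\"unther \cite{Gun}.

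\begin{theorem}[Nash, G\"unther]\label{thm:Nash}
Every smooth compact Riemannian manifold of dimension $m$ has a smooth isometric embedding in $\bbR^d$, where $d=\max\{m(m+5)/2,\ m(m+3)/2+5\}$.
\end{theorem}

For $m=2n\geq6$ this gives $d=n(2n+5)$, and $d+2=(n+2)(2n+1)$. Theorem \ref{thm:A} is therefore a consequence of the next result.

\begin{theorem}\label{thm:trivial}
Let $n\geq3$, and suppose that the K\"ahler metric of $(X,\omega)$ has a smooth isometric immersion in $\bbR^d$. Then the conclusions of Theorem \ref{thm:A} hold for $\omega$ in every rank $r\geq d+2$.
\end{theorem}
\begin{proof}
For a real function $f$ and a real tangent vector $\xi$, we have
\[
(\ii\del f\wedge\delbar f)(\xi,J\xi)=\tfrac12\bigl(df(\xi)^2+df(J\xi)^2\bigr).
\]
Summing over the components $f_j$ of the immersion gives $|\xi|^2=\omega(\xi,J\xi)$. Hence $\sum_j\ii\del f_j\wedge\delbar f_j=\omega$. Multiply every $f_j$ by $\sqrt{\tan(\pi/n)}$ and discard the constant ones. Replacing a function $f$ by two copies of $f/\sqrt2$ does not change the sum. So we obtain exactly $N=r-2$ non-constant functions with $\ii\Gamma=\tan(\pi/n)\,\omega$, and \eqref{eq:Gamma} holds because $\omega$ is K\"ahler.

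Choose the $\gamma_j$ as in Lemma \ref{lem:circles} and let $A=A_v$. The functions $\sqrt t f_j$ and the unit speed curves $s\mapsto\sqrt t\,\gamma_j(s/\sqrt t)$ replace $(\Gamma,v,w,A)$ by $(t\Gamma,\sqrt t\,v,tw,\sqrt t\,A)$. By Proposition \ref{prop:solves} and Lemma \ref{lem:irreducible}, $d+\sqrt t\,A$ is dHYM for $t\omega$, irreducible and holomorphically trivial.

For the remaining claims we keep the $f_j$ fixed and vary the curves. Write $\gamma_j''=\ii\kappa_j\gamma_j'$, where the real function $\kappa_j$ is the curvature of $\gamma_j$. Then
\[
b_j=\gamma_j'(f_j)\bigl(\del\delbar f_j+\kappa_j(f_j)\,\ii\del f_j\wedge\delbar f_j\bigr).
\]
The first form in the bracket is imaginary and the second is real. The norms of the entries of $Q$ do not depend on the curves. So \eqref{eq:F} gives
\begin{equation}\label{eq:energy}
|F|^2=e_0+4\sum_j\kappa_j(f_j)^2\,|\del f_j\wedge\delbar f_j|^2,
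\end{equation}
where the function $e_0$ does not depend on the curves. For our circles $\kappa_j=k_j$, so the energy tends to infinity with $k_1$.

Now replace $\gamma_1$ by the curve with the same position and velocity at one point of the interval $f_1(X)$, and with any smooth positive curvature $\kappa_1$ uniformly close to $k_1$ on that interval. Linear independence is an open condition, so the new dHYM connection is still irreducible. By \eqref{eq:energy}, the gauge invariant function $|F|^2$ determines $\kappa_1$ at the regular values of $f_1$ in $f_1(X)$. These are dense by Sard's theorem. Thus an open subset of $C^\infty(f_1(X),\bbR)$ parametrises pairwise inequivalent solutions.
\end{proof}

\begin{example}[The flag manifold]
Every invariant K\"ahler form on $\bbF_2\subset\cp^2\times\cp^2$ is induced by a product of multiples of the Fubini--Study metric. Sending a line to its orthogonal projection embeds $\cp^2$ isometrically, up to scale, in the $8$-dimensional affine space of Hermitian matrices of trace one. So for invariant forms the construction is explicit, and works in every rank $r\geq18$.
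\end{example}

\begin{remark}\label{rem:surfaces}
Let $n\leq2$. On a topologically trivial bundle $\theta\in\pi\mathbb Z$, and \eqref{eq:dHYM} reads $\omega^{n-1}\wedge F=0$. Together with $\int_X\tr F^2=0$ when $n=2$, this forces $F=0$. So Theorem \ref{thm:A} fails for every simply connected $X$ of these dimensions. On the other hand, anti-self-dual $\SU(2)$-connections on a surface are dHYM at every radius, and irreducible ones exist when $c_2$ is large, by Taubes \cite{Tau}.
\end{remark}

\begin{remark}\label{rem:calibration}
The top left entry of $F^j$ is $\Gamma^j$. Hence that of $(\omega\otimes\id+F)^n$ is $-\sec^n(\pi/n)\,\omega^n$, while the trace has positive integral. The solutions are therefore not calibrated. Note also that the large radius correspondence of \cite{DMS} concerns uniformly bounded families on simple bundles, so it does not apply to $d+\sqrt t\,A$.
\end{remark}

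\section{dHYM connections on stable bundles}\label{sec:stable}

In this section $[\omega]\in\NS(X)\otimes\bbR$, and stability means slope stability with respect to $[\omega]$. We use that a stable bundle has an irreducible Hermitian--Yang--Mills connection \cite{UY}, and that conversely a bundle with such a connection is stable \cite[Chapter V]{Kob}.

\subsection{A perturbation uniform in the radius}

\begin{proposition}\label{prop:twist}
Let $E$ be a stable bundle on $X$. There are line bundles $L$, with infinitely many different real Chern classes, such that $E\otimes L$ carries an irreducible calibrated dHYM connection with respect to $t\omega$ for all $t>0$.
\end{proposition}
\begin{proof}
Let $r$ be the rank of $E$ and $h$ its Hermitian--Yang--Mills metric. Fix $\alpha\in(0,1)$, and let $\cV^l$ be the space of $C^{l,\alpha}$ Hermitian endomorphisms $u$ with $\int_X\tr(u)\,\omega^n=0$. For $u\in\cV^2$, let $R_u$ be $\ii$ times the curvature of the Chern connection of $(e^u\circ\delbar\circ e^{-u},h)$. The smooth map
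\[
\cP_\infty\colon\cV^2\to\cV^0,\qquad\cP_\infty(u)=n\,\frac{\omega^{n-1}\wedge(R_u-R_0)}{\omega^n},
\]
vanishes at $0$. Its derivative $D$ there is a non-zero multiple of $\nabla^*\nabla$, and is invertible by irreducibility.

Give $L$ a metric for which $R_L=\ii F_L$ is harmonic. Write
\[
R_u+R_L=k\omega+S_u,\qquad S_u=R_u+\delta,\qquad\delta=R_L-k\omega,
\]
where $k\in\bbR$ is fixed by $\omega^{n-1}\wedge S_0=0$. The classes $[R_L]$ form a full lattice in $\NS(X)\otimes\bbR$. Choosing lattice points at bounded distance from the ray through $[\omega]$, we get a sequence of line bundles for which $k\to\infty$ and the harmonic forms $\delta$ stay bounded. All estimates below are uniform along this sequence and in $t>0$.

The curvature $F$ of the connection on $E\otimes L$ satisfies
\[
t\omega+F=(t-\ii k)(\omega+\zeta S_u),\qquad\zeta:=\frac1{k+\ii t}.
\]
Note that $|\zeta|<1/k$ and $\Im\zeta\neq0$. By Chern--Weil theory, the polynomial
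\[
z(\zeta):=\frac{\int_X\tr(\omega+\zeta S_u)^n}{r\int_X\omega^n}
\]
does not depend on $u$. It has bounded real coefficients, $z(0)=1$ and $z'(0)=0$. So for $0\leq j\leq n$ the functions $\psi_j(\zeta)=\zeta^j/z(\zeta)$ are holomorphic and bounded on a fixed disc about $0$, and real on the real axis. Consequently
\[
c_j:=\frac{\Im\psi_j(\zeta)}{\Im\zeta}=\int_0^1\Re\psi_j'(\Re\zeta+\ii s\Im\zeta)\,ds=\psi_j'(0)+O(1/k).
\]
Here $\psi_1'(0)=1$, and $\psi_j'(0)=0$ for $j\neq1$. The dHYM equation for $t\omega$ is $\cP(u)=0$, where
\[
\cP(u):=\frac1{\Im\zeta}\Im\left(\frac{(\omega+\zeta S_u)^n}{z(\zeta)\,\omega^n}\right)=\sum_{j=0}^n\binom njc_j\frac{\omega^{n-j}\wedge S_u^j}{\omega^n}.
\]
By the definition of $z$, the map $\cP$ takes values in $\cV^0$. By the estimate for $c_j$, the difference $\cP-\cP_\infty$ and its derivative are $O(1/k)$ on the unit ball of $\cV^2$.

For large $k$, the map $u\mapsto u-D^{-1}\cP(u)$ is thus a contraction of a fixed small ball, and its fixed point has norm $O(1/k)$. The linearisation of $\cP$ at this point is close to $D$, hence elliptic, so $u$ is smooth. The connection is irreducible because $E\otimes L$ is stable. It is calibrated because $(\omega+\zeta S_u)^n/z(\zeta)=\omega^n\otimes\id+O(1/k)$.
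\end{proof}

\subsection{Stable bundles on threefolds}

Theorem \ref{thm:B} follows from Proposition \ref{prop:twist} and the next lemma. We give a proof since $[\omega]$ need not be rational.

\begin{lemma}\label{lem:stable}
If $X$ is a projective threefold, it has a stable bundle of every rank $r\geq2$.
\end{lemma}
\begin{proof}
Write $[\omega]=\sum a_iH_i$, with $a_i>0$ and very ample classes $H_i$ spanning $\NS(X)\otimes\bbR$. For all $i,j$, let $C_{ij}$ be a smooth curve cut out by general members of $|H_i|$ and $|H_j|$. Fix a finite map $f\colon X\to\cp^3$.

A skew form $\sigma\neq0$ on $\bbC^4$ defines a map $\mO(-1)\to\Omega^1(1)$, $x\mapsto\sigma(x,\cdot)$, with cokernel $N_\sigma$. For non-degenerate $\sigma$ this is the null correlation bundle, of rank two and trivial determinant. If $\sigma$ has a two dimensional kernel $K$, restricting linear forms to $K$ trivialises $N_\sigma$ away from the line $\mathbb P(K)$. Choose this line disjoint from all the $f(C_{ij})$. Semistability is open in families \cite[Proposition 2.3.1]{HL}. So for some non-degenerate $\sigma$, the bundle $E=f^*N_\sigma$ is semistable on each $C_{ij}$, and hence on the general curve of each of these families.

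Suppose that $M\to E$ is a non-zero map from a line bundle with $M\cdot[\omega]^2\geq0$. Restriction to general curves gives $M\cdot H_i\cdot H_j\leq0$, so all these numbers vanish. Then $M\cdot[\omega]^2=M^2\cdot[\omega]=0$, and $M$ is numerically trivial by the Hodge index theorem. Kodaira vanishing gives $H^1(X,M^{-1}\otimes f^*\mO(-1))=0$, so the map lifts to $M\to f^*\Omega^1(1)\subset\mO_X^{\oplus4}$. Therefore $M$ is trivial, and the lift is a non-zero linear form vanishing on $f(X)=\cp^3$. This contradiction shows that $E$ is stable.

The holonomy group of the Hermitian--Yang--Mills connection of $E$ is dense in $\SU(2)$. Otherwise the identity component of its closure would lie in a maximal torus, and $E$ would split into line bundles on a finite unramified cover. The bundle $N_\sigma(1)$ is globally generated, being a quotient of $\Omega^1(2)$. Its pullback to the cover would then be a sum of nef line bundles, and so would have $\mathrm{ch}_3\geq0$. But $\mathrm{ch}(N_\sigma(1))=4e^H-e^{2H}-1$, with $H$ the hyperplane class, gives $\mathrm{ch}_3=-\frac23H^3<0$.

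It follows that the induced Hermitian--Yang--Mills connection on $\mathrm{Sym}^{r-1}E$ is irreducible. This bundle is stable of rank $r$.
\end{proof}

\section{dHYM connections of every rank on $\bbF_2$}\label{sec:flag}

We extend the rank two ansatz of \cite[Section 4]{COSD} to chains of line bundles.

\subsection{Invariant connections}

Identify $\bbF_2$ with $\SU(3)/\mathbb T^2$, sending a matrix with columns $e_1,e_2,e_3$ to the flag $\bbC e_1\subset\bbC e_1+\bbC e_2$. Let $\mu=g^{-1}dg$, so that $d\mu=-\mu\wedge\mu$ and $\mu_{ij}=-\bar\mu_{ji}$. The forms $\mu_{21},\mu_{31},\mu_{32}$ have type $(1,0)$. Set
\[
\nu_1=\ii\mu_{21}\wedge\bar\mu_{21},\quad\nu_2=\ii\mu_{31}\wedge\bar\mu_{31},\quad\nu_3=\ii\mu_{32}\wedge\bar\mu_{32},\quad\xi=\ii\bar\mu_{32}\wedge\mu_{31}.
\]
These satisfy
\begin{equation}\label{eq:xi}
\nu_j^2=\xi^2=\xi\wedge\nu_2=\xi\wedge\nu_3=0,\qquad\xi\wedge\bar\xi=-\nu_2\wedge\nu_3.
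\end{equation}
The invariant K\"ahler forms are $\omega=\sum x_j\nu_j$ with $x_1,x_3>0$ and $x_2=x_1+x_3$; compare \cite[Section 2]{COSD}. The form $\rho=\mu_{22}-\mu_{11}$ is the invariant connection on $T$, and the Maurer--Cartan equation gives
\begin{equation}\label{eq:MC}
\ii\,d\rho=2\nu_1+\nu_2-\nu_3,\qquad\ii(d\mu_{21}+\rho\wedge\mu_{21})=\xi.
\end{equation}

Index the summands of $V_{r,k}$ by $a=k,\dots,k+r-1$. Take numbers $s_a>0$ for $k<a<k+r$, and put $s_a=0$ for all other $a$. Define an invariant unitary connection by the tridiagonal matrix
\begin{equation}\label{eq:chain}
A_{aa}=a\rho,\qquad A_{a,a-1}=\sqrt{s_a}\,\mu_{21},\qquad A_{a-1,a}=\sqrt{s_a}\,\mu_{12}.
\end{equation}

\begin{lemma}\label{lem:chain}
The connection \eqref{eq:chain} is irreducible and its curvature $F$ has type $(1,1)$. The matrix $\Psi=\ii(\omega\otimes\id+F)$ is tridiagonal, with
\[
\Psi_{aa}=d_a\nu_1+(a+\ii x_2)\nu_2+(-a+\ii x_3)\nu_3,\qquad\Psi_{a,a-1}=\sqrt{s_a}\,\xi,\qquad\Psi_{a-1,a}=\sqrt{s_a}\,\bar\xi,
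\]
where $d_a=2a+\ii x_1+s_{a+1}-s_a$.
\end{lemma}
\begin{proof}
The formulas follow from $F=dA+A\wedge A$, Equation \eqref{eq:MC} and $\ii\mu_{12}\wedge\mu_{21}=\nu_1$. A parallel projection commutes with the coefficient of $\xi$ in $\Psi$. This coefficient is nilpotent with a single Jordan block, so the projection is $0$ or $\id$.
\end{proof}

\subsection{The reduced equations}

Put $P=x_2x_3$ and $\Delta=2P-x_1^2$, and define
\begin{align*}
u_a&:=(a+\ii x_2)(-a+\ii x_3)=-(a^2+P+\ii ax_1),\\
Z_a&:=(2a+\ii x_1)u_a=-(2a^3+a\Delta)-\ii x_1(3a^2+P),\\
B_a&:=6u_a+6a+3\ii x_1-2.
\end{align*}
The sum $Z=\sum_{a=k}^{k+r-1}Z_a$ has negative imaginary part. For $k<a<k+r$, let
\[
\cA:=\Im\frac1Z>0,\qquad\cB_a:=-\Im\frac{B_a}Z,\qquad\cC_a:=6\Im\frac{Z_k+\cdots+Z_{a-1}}Z.
\]

\begin{proposition}\label{prop:system}
The connection \eqref{eq:chain} is dHYM if and only if
\begin{equation}\label{eq:system}
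\cA\,s_a(s_{a-1}+s_a+s_{a+1})+\cB_as_a=\cC_a\qquad\text{for }k<a<k+r.
\end{equation}
If all the $\cC_a$ are positive, this system has a positive solution.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:chain} and \eqref{eq:xi}, the matrix $\Psi^3$ is diagonal. Its entries are $E_a\,\nu_1\wedge\nu_2\wedge\nu_3$, where
\[
E_a=6d_au_a-s_a(2d_a+d_{a-1})-s_{a+1}(2d_a+d_{a+1}).
\]
Since $B_{a+1}=6u_a-6a-3\ii x_1-2$, the part of $E_a$ linear in $s$ is $B_{a+1}s_{a+1}-B_as_a$. The quadratic part is $s_a(s_{a-1}+s_a)-s_{a+1}(s_{a+1}+s_{a+2})$. Thus
\[
E_a=6Z_a+Y_{a+1}-Y_a,\qquad Y_a:=s_a(B_a-s_{a-1}-s_a-s_{a+1}).
\]
In particular $\sum E_a=6Z\neq0$, so the connection is dHYM exactly when every $E_a/Z$ is real. This holds if and only if the partial sums
\[
\frac{E_k+\cdots+E_{a-1}}Z=\frac{6(Z_k+\cdots+Z_{a-1})+Y_a}Z
\]
are real, which is \eqref{eq:system}.

The positive solutions of \eqref{eq:system} are the critical points on $(0,\infty)^{r-1}$ of
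\[
\sum_{k<a<k+r}\Bigl(\cA\bigl(\tfrac12s_a^2+s_as_{a+1}\bigr)+\cB_as_a-\cC_a\log s_a\Bigr).
\]
If all $\cC_a>0$, this function tends to $+\infty$ when some $s_a$ tends to $0$ or to $\infty$. So it attains a minimum.
\end{proof}

\subsection{The range of radii}

Applying the first part of the following result to $t\omega$ proves Theorem \ref{thm:C}.

\begin{theorem}\label{thm:flag}
Let $\omega=\sum x_j\nu_j$ be an invariant K\"ahler form on $\bbF_2$.
\begin{enumerate}
\item Let $r\geq2$ and $k\geq0$. If $x_1\leq5k$ or $x_1^2\leq2x_2x_3$, then $V_{r,k}$ carries an irreducible invariant dHYM connection.
\item The bundle $V_{2,0}$ carries one if and only if $x_1^2-2x_2x_3<2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m(a)=3a^2+P$ and $\varphi(a)=(2a^3+a\Delta)/m(a)$. With $j$ and $l$ running through $k,\dots,k+r-1$,
\[
|Z|^2\cC_a=6\sum_{j<a\leq l}\Im(Z_j\bar Z_l)=6x_1\sum_{j<a\leq l}m(j)\,m(l)\bigl(\varphi(l)-\varphi(j)\bigr).
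\]
So (1) follows from Proposition \ref{prop:system} once $\varphi$ is strictly increasing on $[k,\infty)$. We compute
\[
m(a)^2\varphi'(a)=6a^4+3x_1^2a^2+P\Delta.
\]
If $\Delta\geq0$, this is positive for $a>0$. In general $P\Delta=2P^2-Px_1^2\geq-x_1^4/8$. So for $a\geq k\geq x_1/5$ it is at least $(\frac6{625}+\frac3{25}-\frac18)x_1^4>0$. This proves (1).

By Wang's theorem, in the form given in \cite[Section 4.2]{COSD}, every irreducible invariant connection on $V_{2,0}$ is gauge equivalent to \eqref{eq:chain} for some $s=s_1>0$. Here $Z=-(2+\Delta)-\ii x_1(3+2P)$ and $B_1=-(6P+2)-3\ii x_1$. After multiplication by $|Z|^2/x_1$, Equation \eqref{eq:system} becomes
\[
(3+2P)s^2+(12P^2+16P+3x_1^2)s=6P(2+\Delta).
\]
It has a positive root if and only if $\Delta>-2$, which proves (2).
\end{proof}

\begin{remark}
The bundle of Theorem \ref{thm:COSD} is $V_{2,0}$ up to duality, and duality preserves \eqref{eq:dHYM}. The optimal $\tau(\omega)$ for its invariant solutions is therefore $\sqrt{2/(x_1^2-2x_2x_3)}$ when $x_1^2>2x_2x_3$, and $+\infty$ otherwise.
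\end{remark}

\end{document}
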